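# The sharp Szegő theorem and Fisher–Hartwig asymptotics for Airy determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basor and Widom found the asymptotics of the determinant of an Airy operator whose symbol is a Schwartz function. We prove their formula when the logarithm of the symbol is an arbitrary complex, possibly unbounded, $H^{1/2}$ function for which the leading coefficient converges absolutely. We show that this smoothness is necessary. For rougher symbols, we prove that the Airy determinant is asymptotic to a Toeplitz determinant times an explicit factor, with no smoothness assumption on a compact part of the bulk. This gives the Fisher–Hartwig formula for the Airy kernel with any number of root and jump singularities on a smooth background.

## 1. Introduction

### 1.1 Setting

Let
$$K(x,y)=\frac{\mathrm{Ai}(x)\mathrm{Ai}'(y)-\mathrm{Ai}'(x)\mathrm{Ai}(y)}{x-y},\qquad K_\alpha(x,y)=\alpha K(\alpha x,\alpha y),\qquad \rho_\alpha(x)=K_\alpha(x,x),$$
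and write $\rho=\rho_1$. The kernel $K_\alpha$ defines an orthogonal projection $P=P_\alpha$ on $L^2(\mathbb R)$. Let $(\lambda_i)$ be the Airy point process. For $\sigma-1\in L^1(\rho_\alpha)$ put
$$D_\alpha(\sigma)=\det\big(I+P(\sigma-1)P\big)=\mathbb E\prod_i\sigma(\lambda_i/\alpha).$$
With $\sigma=1+f$, this is the determinant $\det(I+A_\alpha(f))$ of [BW]. For $\varphi\in L^1(\rho_\alpha)$ put
$$S_\alpha(\varphi)=\sum_i\varphi(\lambda_i/\alpha),\qquad X_\alpha(\varphi)=S_\alpha(\varphi)-\mathbb ES_\alpha(\varphi).$$
Define
$$c_1(\varphi)=\frac1\pi\int_{-\infty}^0|x|^{1/2}\varphi(x)\,dx,\qquad c_2(\varphi)=\frac12\int_0^\infty\xi\,\Phi(\xi)^2d\xi,\qquad \Phi(\xi)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi u}\varphi(-u^2)\,du .$$
By Plancherel's theorem, with $b(u)=\varphi(-u^2)$,
$$c_2(\varphi)=\frac1{16\pi^2}\iint_{\mathbb R^2}\frac{(b(u)-b(u'))^2}{(u-u')^2}\,du\,du'=\frac1{8\pi^2}\iint_{\mathbb R_-^2}(\varphi(x)-\varphi(y))^2k(x,y)\,dx\,dy,\tag{1}$$
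where
$$k(x,y)=\frac{|x|+|y|}{2\sqrt{|xy|}\,(x-y)^2}\ge\frac1{(x-y)^2}.$$

### 1.2 Previous results

Basor and Widom [BW, Theorem 3.8] proved that if $\sigma-1$ is a Schwartz function, $\sigma\ne0$ on $(-\infty,0]$, and $\varphi=\log\sigma$ there, then
$$D_\alpha(\sigma)=\exp\{c_1(\varphi)\alpha^{3/2}+c_2(\varphi)+o(1)\},\qquad\alpha\to\infty.\tag{2}$$
The best subsequent results that I know are the following.

* **Piecewise constant symbols.** Bothner and Buckingham [BB] treated a positive symbol with one jump, confirming a conjecture of Bogatskiy, Claeys and Its. Charlier and Claeys [CC, Theorem 1.1] treated any number of jumps, with error $O(\alpha^{-3/2}\log\alpha)$.
* **Gaussian fluctuations.** Gorin and Zhang [GZ] proved convergence of moments for every Airy$_\beta$ process, for $C^1$ test functions with exponentially decaying derivative. Liu [L] proved a mesoscopic edge central limit theorem for orthogonal polynomial ensembles. In the bulk of Wigner and Gaussian $\beta$-ensembles, central limit theorems are known for $H^{1/2+\varepsilon}$ test functions [LS, Z].
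* **Translation-invariant models.** For Toeplitz determinants, the sharp $H^{1/2}$ theorem is due to Ibragimov [I] (see Johansson [J] for complex symbols), and the Fisher–Hartwig formula is known [E, DIK]. For the sine kernel see Bufetov [Bu].

To my knowledge, the three theorems below are new.

### 1.3 Results

Write
$$[\varphi]^2=\iint_{\mathbb R^2}\frac{|\varphi(x)-\varphi(y)|^2}{(x-y)^2}\,dx\,dy,$$
and let $[\varphi]_-^2$ be the same integral over $\mathbb R_-^2$. Let
$$\mathcal H=\Big\{\varphi\in H^{1/2}(\mathbb R;\mathbb C):\ \int_{-\infty}^0|x|^{1/2}|\varphi(x)|\,dx<\infty\Big\}.$$

**Theorem 1 (sharp Szegő theorem).**

(a) *Let $\sigma=e^\varphi(1+r)$, where $\varphi\in\mathcal H$, and $r$ is bounded, vanishes on $\mathbb R_-$ and tends to $0$ as $x\downarrow0$. Then $\sigma-1\in L^1(\rho_\alpha)$ and (2) holds.*

(b) *There is an absolute constant $C$ such that, for all real $\varphi\in\mathcal H$ and all $\alpha>0$,*
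$$\log\mathbb Ee^{X_\alpha(\varphi)}\le e^{C[\varphi]^2}-1 .$$

(c) *Let $\varphi$ be real, with $\varphi\in L^1(\rho_\alpha)$ for all $\alpha$ and $[\varphi]_-=\infty$. Then $S_\alpha(\varphi)$ is not tight along any sequence $\alpha\to\infty$, whatever centering is used, and $\mathbb Ee^{X_\alpha(\varphi)}\to\infty$. In particular, (2) cannot hold for both $\varphi$ and $-\varphi$, even with other finite constants in place of $c_2$.*

Part (a) contains the theorem of [BW]: take $\varphi$ to be $\log\sigma$, cut off slightly to the right of $0$.

A function on $\mathbb R_-$ with $[\varphi]_-<\infty$ and absolutely convergent $c_1$ extends evenly to an element of $\mathcal H$. So (a) and (c) leave no gap in smoothness on the negative axis. Some matching condition at $0$ is unavoidable, since $D_\alpha(1+\gamma 1_{\mathbb R_+})$ does not depend on $\alpha$.

The next theorem says what replaces (2) outside $H^{1/2}$. By rescaling $\alpha$, we may assume that the rough part of the symbol lies in $(-1,0)$.

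Call $\psi$ a *background* if it is bounded and $\psi=\varphi+\psi_+$, with $\varphi\in\mathcal H$ and $\psi_+$ bounded and supported in $[\delta,\infty)$ for some $\delta>0$. Assume that $\psi$ is smooth on an open set $U\subset(-1,0)$, and let $J\subset U$ be compact. For $0<\varepsilon<1$ and $B>0$, let $\mathcal V=\mathcal V(J,\varepsilon,B)$ be the set of measurable $v$ that vanish off $J$ and satisfy
$$|\operatorname{Im}v|\le\frac\pi2-\varepsilon,\qquad\int_J\big(e^{\operatorname{Re}v}+e^{-\varepsilon\operatorname{Re}v}\big)dx\le B.$$
Give $\mathcal V$ the metric $\|v-v'\|_{L^1}+\|e^v-e^{v'}\|_{L^1}$.

Map $(-1,0)$ to the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ by $t(x)=2\pi|x|^{3/2}$, and define $V(t(x))=v(x)$. With $V_j$ and $(e^V)_j$ denoting Fourier coefficients, put
$$T_n(e^V)=\det\big((e^V)_{j-l}\big)_{j,l=0}^{n-1},\qquad c_{\mathbb T}(V)=\sum_{j\ge1}jV_jV_{-j}.$$
The function
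$$\Lambda(x,y)=\log\left|\big(e^{it(x)}-e^{it(y)}\big)\frac{\sqrt{|x|}+\sqrt{|y|}}{\sqrt{|x|}-\sqrt{|y|}}\right|$$
is smooth on $(-1,0)^2$. Hence
$$\begin{aligned}\mathcal E(\psi,v)=c_2(\psi)&+\frac1{2\pi^2}\int v(x)\ \mathrm{p.v.}\!\int_{-\infty}^0(\psi(x)-\psi(y))k(x,y)\,dy\,dx\\&+\frac1{4\pi^2}\iint v(x)v(y)\,\partial_x\partial_y\Lambda(x,y)\,dx\,dy\end{aligned}$$
is a continuous function of $v\in L^1(J)$.

**Theorem 2 (comparison with Toeplitz determinants).** *Let $\nu=2\alpha^{3/2}/(3\pi)$ and $n=\lfloor\nu\rfloor$. For $\psi$ as above and $v\in\mathcal V$,*
$$D_\alpha(e^{\psi+v})=T_n(e^V)\,\exp\{-nV_0+c_1(\psi+v)\alpha^{3/2}+\mathcal E(\psi,v)+o(1)\}.$$
*The error is uniform for $v$ in compact subsets of $\mathcal V$.*

Thus Toeplitz asymptotics for symbols in this class transfer to the Airy kernel. Because of the uniformity, this includes singularities that merge as $\alpha\to\infty$. We work out the case of fixed singularities.

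**Theorem 3 (Fisher–Hartwig asymptotics).** *Let $x_1,\dots,x_m<0$ be distinct, let $a_j>-\frac12$, and let $\beta_j\in\mathbb C$ satisfy $|\operatorname{Re}\beta_j|<\frac12$. Let $\varphi$ be smooth away from the $x_j$, bounded on $\mathbb R_+$, and rapidly decreasing with all derivatives at $-\infty$. Suppose that*
$$\varphi(x)-2a_j\log|x-x_j|-i\pi\beta_j\operatorname{sgn}(x-x_j)$$
*is smooth near $x_j$. Put $\omega_j=a_j^2-\beta_j^2$. Then the limit*
$$c_2^*(\varphi)=\lim_{\delta\downarrow0}\Big(\frac12\int_0^\infty\xi\,\Phi(\xi)^2e^{-\delta\xi}d\xi+\sum_j\omega_j\log\delta\Big)$$
*exists, and, with $G$ the Barnes function,*
$$D_\alpha(e^\varphi)=e^{c_1(\varphi)\alpha^{3/2}+c_2^*(\varphi)+o(1)}\prod_{j=1}^m\big(4|x_j|\alpha^{3/2}\big)^{\omega_j}\frac{G(1+a_j+\beta_j)G(1+a_j-\beta_j)}{G(1+2a_j)}.$$

As a check, take $\varphi=2\pi i\sum_j\beta_j1_{(x_j,\infty)}$ and $u_j=|x_j|^{1/2}$. Then $\Phi(\xi)=2i\sum_j\beta_j\sin(u_j\xi)/\xi$, and
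$$c_2^*=-\sum_j\beta_j^2\log(2u_j)-2\sum_{j<l}\beta_j\beta_l\log\Big|\frac{u_j+u_l}{u_j-u_l}\Big|.$$
For imaginary $\beta_j$ this gives the formula of [BB] and [CC, Theorem 1.1]. Theorem 3 adds zeros and poles, complex jumps, and a general background. We do not obtain error rates, and we do not treat singularities at $0$ or symbols vanishing on an interval of $\mathbb R_-$.

The scheme for Theorem 1(a), a uniform exponential bound followed by approximation, follows Johansson's treatment of the Toeplitz case [J]. Breuer and Duits [BD] proved an exponential bound for projection kernels that involves $\|\varphi\|_\infty$; Lemma 4 below avoids this norm. Theorem 2 is in the spirit of Basor's localization theorem [Ba] and the relative Szegő theorem of Duits and Kozhan [DK].

For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert–Schmidt norms, and $P^\perp=I-P$.

## 2. Proof of Theorem 1(a) and (b)

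### 2.1 Airy estimates

For $z\to+\infty$ put $\zeta=\frac23z^{3/2}$ and $\theta=\zeta-\pi/4$. The classical expansions [DLMF, §9.7] are
$$\begin{aligned}\mathrm{Ai}(-z)&=\pi^{-1/2}z^{-1/4}\Big(\cos\theta+\tfrac5{72\zeta}\sin\theta+O(\zeta^{-2})\Big),\\ \mathrm{Ai}'(-z)&=\pi^{-1/2}z^{1/4}\Big(\sin\theta+\tfrac7{72\zeta}\cos\theta+O(\zeta^{-2})\Big).\end{aligned}\tag{3}$$
Both functions decay superexponentially at $+\infty$. Thus $|\mathrm{Ai}(x)|\le C(1+|x|)^{-1/4}$ and $|\mathrm{Ai}'(x)|\le C(1+|x|)^{1/4}$ on $\mathbb R$. Since $(1+\alpha|y|)/(1+\alpha|x|)\le\max(1,|y/x|)$, we get, for all $\alpha$,
$$K_\alpha(x,y)^2\le C\,\frac{|x/y|^{1/2}+|y/x|^{1/2}}{(x-y)^2}.$$
Substitute $x=u|u|$ and $y=u'|u'|$. Then $|x-y|\ge\frac12|u-u'|(|u|+|u'|)$, so
$$K_\alpha(x,y)^2\,dx\,dy\le C\,\frac{du\,du'}{(u-u')^2}.\tag{4}$$

This substitution is bounded for our seminorm:
$$[\varphi(u|u|)]\le C[\varphi].\tag{5}$$
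Indeed, $[\varphi]^2$ is a constant times the least Dirichlet integral of an extension of $\varphi$ to the upper half-plane. Composition with the quasiconformal map $z\mapsto z|z|$ at most doubles Dirichlet integrals. (This is the quasisymmetric invariance of $H^{1/2}$; see [NS].) By (1) and (5), $c_2$ is a bounded quadratic form for $[\,\cdot\,]$.

For bounded $\varphi\in L^1(\rho_\alpha)$, the standard variance formula reads $\mathbb E|X_\alpha(\varphi)|^2=\frac12\iint|\varphi(x)-\varphi(y)|^2K_\alpha^2$. Truncation, Fatou's lemma, (4) and (5) give
$$\mathbb E|X_\alpha(\varphi)|^2\le C[\varphi]^2\qquad(\varphi\in\mathcal H).\tag{6}$$

Next we show that
$$\mathbb ES_\alpha(\varphi)=c_1(\varphi)\alpha^{3/2}+o(1)\qquad(\varphi\in\mathcal H).\tag{7}$$
The Airy equation gives $\rho=\mathrm{Ai}'^2-x\mathrm{Ai}^2$ and $\int_x^\infty\rho=-\frac23x\rho-\frac13\mathrm{Ai}\,\mathrm{Ai}'$. Put
$$F(x)=\int_x^\infty\rho(y)\,dy-\frac2{3\pi}\max(-x,0)^{3/2}.$$
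By (3),
$$\rho(-z)=\frac{\sqrt z}\pi+\frac{\sin2\theta}{4\pi z}+O(z^{-5/2}),\qquad(\mathrm{Ai}\,\mathrm{Ai}')(-z)=\frac{\sin2\theta}{2\pi}+O(z^{-3/2}).$$
The displayed oscillating terms cancel in $F$. So $F=O(|x|^{-3/2})$ and $F'=O(|x|^{-1})$ at infinity, and $F\in L^1\cap H^1$.

The error in (7) equals $-\int\varphi(x/\alpha)F'(x)\,dx$. By Plancherel and the scale invariance of $[\,\cdot\,]$, its modulus is at most $C[\varphi][F]$. For $\varphi\in C_c^\infty$ it is $O(1/\alpha)$, by integration by parts. As $C_c^\infty$ is dense in $H^{1/2}$, (7) follows.

### 2.2 The exponential bound

**Lemma 4.** *For real $\varphi\in C_c^\infty(\mathbb R)$,*
$$\log\mathbb Ee^{X_\alpha(\varphi)}\le\iint\big(\cosh(\varphi(x)-\varphi(y))-1\big)K_\alpha(x,y)^2\,dx\,dy.$$

*Proof.* The operators $A_\pm=Pe^{\pm\varphi}P$ on $\operatorname{Ran}P$ are positive and differ from the identity by trace class operators. Jensen's inequality gives $\mathbb Ee^{-X_\alpha(\varphi)}\ge1$. Therefore
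$$\mathbb Ee^{X_\alpha(\varphi)}\le\mathbb Ee^{X_\alpha(\varphi)}\,\mathbb Ee^{-X_\alpha(\varphi)}=\det\big(A_+^{1/2}A_-A_+^{1/2}\big)\le\exp\operatorname{tr}(A_+A_--I).$$
Put $f_\pm=e^{\pm\varphi}-1$. Since $\int K_\alpha(x,y)^2dy=\rho_\alpha(x)$, the trace equals
$$\iint\big(f_+(x)+f_-(y)+f_+(x)f_-(y)\big)K_\alpha^2=\iint\big(e^{\varphi(x)-\varphi(y)}-1\big)K_\alpha^2.$$
Now symmetrize in $x$ and $y$. ∎

The next lemma is a Trudinger-type inequality.

**Lemma 5.** *For real $b\in H^{1/2}(\mathbb R)$,*
$$\iint\frac{\cosh(b(u)-b(u'))-1}{(u-u')^2}\,du\,du'\le e^{C[b]^2}-1.$$

*Proof.* Let $p\ge4$ and $1/q=1/2-1/p$, so that $2<q\le4$. Let $\hat b$ be the unitary Fourier transform and $a(\xi)=|\xi|^{1/2}|\hat b(\xi)|$, so that $\|a\|_{L^2}\le[b]$. Put
$$\kappa(s)=\min(|s|^{1/2},|s|^{-1/(2p)}),\qquad g(s)=\frac{\min(2,|s|)}{|s|^{1/2}\kappa(s)}.$$
Then $\int\kappa(s)^2\,ds/|s|=2(1+p)$. Also $\int g^q\le2+2^{q+2}p/q\le34p$, so $\|g\|_{L^q}\le6\sqrt p$. The Hausdorff–Young and Hölder inequalities give
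$$\|b(\cdot+h)-b\|_{L^p}\le6\sqrt p\;|h|^{1/p}\,\|\kappa(h\,\cdot)a\|_{L^2}.$$
Since $\kappa\le1$,
$$\int\|b(\cdot+h)-b\|_{L^p}^p\frac{dh}{h^2}\le(6\sqrt p)^p\|a\|_{L^2}^{p-2}\iint\kappa(h\xi)^2a(\xi)^2\,d\xi\,\frac{dh}{|h|}\le(C\sqrt p\,[b])^p.$$
The final bound is trivially true for $p=2$ as well. Expand $\cosh$, take $p=2j$, and use $(2j)!\ge j!\,j^j$. ∎

Lemmas 4 and 5, with (4) and (5), prove Theorem 1(b) for $\varphi\in C_c^\infty$. For general real $\varphi\in\mathcal H$, choose real $\eta_j\in C_c^\infty$ with $[\varphi-\eta_j]\to0$. By (6), $X_\alpha(\eta_j)\to X_\alpha(\varphi)$ in probability, and Fatou's lemma gives (b).

### 2.3 Proof of (a)

Apply (b) to $|\varphi|\in\mathcal H$. This gives $\int(e^{|\varphi|}-1)\rho_\alpha\le\mathbb Ee^{S_\alpha(|\varphi|)}<\infty$, so $\sigma-1\in L^1(\rho_\alpha)$.

Let $\eta\in C_c^\infty$ with $[\varphi-\eta]\le1$. Use $|e^z-e^{z'}|\le|z-z'|(e^{\operatorname{Re}z}+e^{\operatorname{Re}z'})$, Cauchy–Schwarz, (6) and (b). They give, uniformly in $\alpha$,
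$$\mathbb E\big|e^{X_\alpha(\varphi)}-e^{X_\alpha(\eta)}\big|\le C_\varphi[\varphi-\eta].$$
By the Basor–Widom theorem and (7), $\mathbb Ee^{X_\alpha(\eta)}\to e^{c_2(\eta)}$. Letting $[\varphi-\eta]\to0$, we obtain $\mathbb Ee^{X_\alpha(\varphi)}\to e^{c_2(\varphi)}$.

Finally let $Z=\prod_i(1+r(\lambda_i/\alpha))$. Dominated convergence gives $\int|r|\rho_\alpha=\int_0^\infty|r(x/\alpha)|\rho(x)\,dx\to0$. The bound $|D_\alpha(1+f)-1|\le\exp(\int|f|\rho_\alpha)-1$ then shows that $\mathbb EZ\to1$ and $\mathbb E|Z|^2\to1$. So $Z\to1$ in $L^2$. Since $e^{X_\alpha(\varphi)}$ is bounded in $L^2$,
$$D_\alpha(\sigma)e^{-\mathbb ES_\alpha(\varphi)}=\mathbb E\big[Ze^{X_\alpha(\varphi)}\big]\to e^{c_2(\varphi)}.$$
Together with (7), this proves (a). ∎

## 3. Proof of Theorem 1(c)

**Lemma 6.** *If $b:\mathbb R\to\mathbb R$ is measurable and*
$$\iint\frac{\min(1,|b(x)-b(y)|^2)}{(x-y)^2}\,dx\,dy<\infty,$$
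*then $[b]<\infty$.*

*Proof.* We use medians, as in the John–Strömberg argument. For a dyadic interval $I$, let $m_I$ be a median of $b$ on $I$. Let $d_I$ be the maximum of $|m_I-m_{I'}|$, where $I'$ runs over the two halves of $I$ and its two neighbours of the same length.

For each such $I'$, we have $|b(x)-b(y)|\ge|m_I-m_{I'}|$ on at least a quarter of $I\times I'$. Hence
$$\min(1,d_I^2)\le\frac8{|I|^2}\iint_{3I\times3I}\min(1,|b(x)-b(y)|^2)\,dx\,dy.$$
Since $\sum_I|I|^{-2}1_{3I\times3I}(x,y)\le C(x-y)^{-2}$, we get $\sum_I\min(1,d_I^2)<\infty$. Only finitely many $d_I$ exceed $1$, so $\sum_Id_I^2<\infty$.

For $x\in I$, let $I_l(x)\ni x$ be the dyadic interval of length $2^{-l}|I|$. At points of approximate continuity, $m_{I_l(x)}\to b(x)$. So for a.e. $x\in I$,
$$|b(x)-m_I|^2\le\Big(\sum_{l\ge0}d_{I_l(x)}\Big)^2\le2\sum_{l\ge0}(l+1)^2d_{I_l(x)}^2.$$
With $s_I^2=|I|^{-1}\int_I|b-m_I|^2$, this gives
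$$\sum_Is_I^2\le2\sum_l(l+1)^22^{-l}\sum_Id_I^2<\infty.$$
Two points with $2^{j-1}<|x-y|\le2^j$ lie in equal or adjacent dyadic intervals of length $2^j$. Therefore $[b]^2\le C\sum_I(s_I^2+d_I^2)<\infty$. ∎

Suppose that $S_\alpha(\varphi)$, suitably centered, is tight along a sequence $\alpha\to\infty$. Then there is $s_0>0$ such that $|D_\alpha(e^{is\varphi})|\ge\frac12$ for $|s|\le s_0$ along this sequence.

Put $H=P^\perp e^{is\varphi}P$. On $\operatorname{Ran}P$ we have $Pe^{-is\varphi}Pe^{is\varphi}P=I-H^*H$. As $K_\alpha$ is real and symmetric, $\|H\|_2^2=\frac12\|[P,e^{is\varphi}]\|_2^2$. Thus
$$\frac14\le\det(I-H^*H)\le e^{-\|H\|_2^2}=\exp\Big\{-\iint\big(1-\cos s(\varphi(x)-\varphi(y))\big)K_\alpha^2\Big\}.$$
Take logarithms and average over $s\in[0,s_0]$. This shows that $\iint\min(1,|\varphi(x)-\varphi(y)|^2)K_\alpha^2$ is bounded along the sequence.

Put $\theta_x=\frac23|\alpha x|^{3/2}-\frac\pi4$. By (3), uniformly on compact subsets of $\{x,y<0,\ x\ne y\}$,
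$$K_\alpha(x,y)=\frac{|y/x|^{1/4}\cos\theta_x\sin\theta_y-|x/y|^{1/4}\sin\theta_x\cos\theta_y}{\pi(x-y)}+o(1).$$
By the Riemann–Lebesgue lemma, $K_\alpha^2\to k/(2\pi^2)$ weak-$*$ in $L^\infty$ on such sets. Hence
$$\iint_{\mathbb R_-^2}\frac{\min(1,|\varphi(x)-\varphi(y)|^2)}{(x-y)^2}\,dx\,dy<\infty.$$
The even extension of $\varphi|_{\mathbb R_-}$ therefore satisfies the hypothesis of Lemma 6. So $[\varphi]_-<\infty$, a contradiction.

Since $X_\alpha(\varphi)$ has mean zero, $\mathbb E|X_\alpha(\varphi)|\le2\,\mathbb Ee^{X_\alpha(\varphi)}$. A bounded subsequence of the right side would give tightness, so it tends to infinity. The same holds for $-\varphi$. Hence $\mathbb Ee^{S_\alpha(\varphi)}\,\mathbb Ee^{-S_\alpha(\varphi)}\to\infty$, which proves the last assertion. ∎

## 4. Proof of Theorem 2

We show that on $J$ the Airy projection, deformed by the background, differs from a Fourier projection by a matrix concentrated near the frequencies $0$ and $n$. The ratio of the two determinants is then asymptotically equicontinuous in $v$, so it can be computed from smooth $v$.

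In this section, "bounded" means bounded uniformly for large $\alpha$.

### 4.1 The Airy kernel on the circle

Let $x(t)$ be the inverse of $t(x)$. Identify $L^2(-1,0)\subset L^2(\mathbb R)$ with $L^2(0,2\pi)$ by the unitary map
$$g\mapsto e^{i\nu t/2}|x'(t)|^{1/2}g(x(t)).$$
Let $e_j(t)=e^{ijt}$, and let $Q$ be the orthogonal projection onto $\mathcal P_n=\operatorname{span}(e_0,\dots,e_{n-1})$. Define
$$We_j=w_je_j,\qquad w_j=1+\min(|j|,|j-n|).$$
To avoid questions of domain, one may replace $w_j$ by $\min(w_j,m)$ in §§4.1–4.2. All operator norm bounds there are uniform in $m$.

**Lemma 7.** *Let $N\ge0$, $\chi,\chi'\in C_c^\infty(-1,0)$ and $g\in C^\infty(\mathbb T)$. The following operators are bounded:*

1. $W^NgW^{-N}$ *and* $W^N[Q,g]W^N$;
2. $W^N\chi(P-Q)\chi'W^N$;
3. $W^N\chi Ph$, *if $h\in L^\infty(\mathbb R)$ vanishes near $\operatorname{supp}\chi$.*

*Proof.* We have $w_j/w_l\le1+|j-l|$. If exactly one of $j,l$ lies in $[0,n-1]$, then $w_j,w_l\le1+|j-l|$. Since $g_{j-l}$ decays rapidly, statement 1 follows.

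The function $\frac12(\mathrm{Ai}-i\,\mathrm{Bi})(-z)$ is $z^{-1/4}e^{i\zeta}$ times an asymptotic series in $1/\zeta$, which may be differentiated termwise [DLMF, §§9.2, 9.7]. At $z=\alpha|x(t)|$ we have $\zeta=\nu t/2$. Therefore
$$\alpha^{1/4}\mathrm{Ai}(\alpha x(t))=2\operatorname{Re}\big(e^{i\nu t/2}A_0(t)\big),\qquad\alpha^{-1/4}\mathrm{Ai}'(\alpha x(t))=2\operatorname{Re}\big(e^{i\nu t/2}A_1(t)\big).\tag{8}$$
Here $A_0$ and $A_1$ are bounded in $C^\infty$ on compact subsets of $(0,2\pi)$. The Wronskian $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=1/\pi$ gives $A_0\bar A_1-A_1\bar A_0=i/(2\pi)$.

Insert (8) into the numerator of $K_\alpha(x(t),x(s))$. This produces four terms. Their amplitudes are
$$A_0(t)A_1(s)-A_1(t)A_0(s),\qquad A_0(t)\overline{A_1(s)}-A_1(t)\overline{A_0(s)},$$
and the complex conjugates of these. On the diagonal the first vanishes and the second equals $i/(2\pi)$. Also, $|x'(t)x'(s)|^{1/2}/(x(t)-x(s))$ equals $-1/(t-s)$ plus a smooth function. So the transplanted kernel of $P$ is
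$$\frac{e^{i\nu(t-s)}-1}{2\pi i(t-s)}+\sum_{c,c'\in\{0,1\}}e^{i\nu(ct-c's)}R_{cc'}(t,s),$$
with amplitudes $R_{cc'}$ bounded in $C^\infty$ on compact subsets of $(0,2\pi)^2$.

The kernel of $Q$ is $(e^{in(t-s)}-1)/(2\pi(e^{i(t-s)}-1))$, and $0\le\nu-n<1$. Hence $\chi(P-Q)\chi'$ has kernel $\sum e^{in(ct-c's)}R'_{cc'}(t,s)$, with $R'_{cc'}$ bounded in $C^\infty(\mathbb T^2)$. Its matrix entries are $O((w_jw_l)^{-N})$ for every $N$. This proves statement 2.

For statement 3, use (8) in the first variable only. In the second variable use
$$|\alpha^{1/4}\mathrm{Ai}(\alpha y)|\le C|y|^{-1/4},\qquad|\alpha^{-1/4}\mathrm{Ai}'(\alpha y)|\le C(1+|y|)^{1/4}.$$
The kernel of $\chi Ph$ becomes $R_0(t,y)+e^{int}R_1(t,y)$. Every $t$-derivative of $R_0$ and $R_1$ is $O\big((|y|^{-1/4}+|y|^{1/4})/(1+|y|)\big)$, and this function is in $L^2(dy)$. So $W^N\chi Ph$ is bounded, even in Hilbert–Schmidt norm. ∎

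### 4.2 Absorbing the background

Put $\sigma=e^\psi$. We first check that $P\sigma P$ has a bounded inverse on $\operatorname{Ran}P$. There,
$$(P\sigma P)(P\sigma^{-1}P)=I+Y,\qquad Y=-P\sigma P^\perp\sigma^{-1}P.$$
Since $\psi=\varphi+\psi_+$ is bounded, (4) and (5) give
$$\|Y\|_1\le\|[P,\sigma]\|_2\|[P,\sigma^{-1}]\|_2\le C\iint|\psi(x)-\psi(y)|^2K_\alpha^2\le C\Big([\varphi]^2+\|\psi_+\|_\infty^2\int_0^\infty\rho\Big).$$
By Theorem 1(a), $\det(I+Y)=D_\alpha(\sigma)D_\alpha(\sigma^{-1})\to e^{2c_2(\psi)}\ne0$. The standard inequality $\|(I+Y)^{-1}\|\le e^{\|Y\|_1}/|\det(I+Y)|$ now gives a bounded right inverse of $P\sigma P$. It is an inverse because $P\sigma P-I$ is compact.

Define the bounded operators
$$\Gamma=P(P\sigma P)^{-1}P,\qquad L=\sigma\Gamma.$$

**Lemma 8.** *For $\chi\in C_c^\infty(U)$ and every $N$, the operator $W^N\chi(L-Q)\chi W^N$ is bounded.*

*Proof.* Let $\mathcal Z$ consist of $I$ and all $W^N\chi$ with $N\ge0$ and $\chi\in C_c^\infty(U)$. Call a family $T=T_\alpha$ *localized* if $ZTZ'^*$ is bounded for all $Z,Z'\in\mathcal Z$. Sums and adjoints of localized families are localized. So is $TAT'$, if $T,T'$ are localized and $A$ is bounded.

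Let $g\in L^\infty(\mathbb R)$ be smooth on $U$. Let $\chi'\in C_c^\infty(U)$ equal $1$ near the supports of $\chi$ and of a second cutoff $\chi_1$. Then
$$\begin{aligned}W^N\chi g&=(W^N\chi'gW^{-N})\,W^N\chi,\\ W^N\chi P&=(W^N\chi P\chi'W^{-N})\,W^N\chi'+W^N\chi P(1-\chi'^2).\end{aligned}$$
The two operators in parentheses and the last term are bounded, by Lemma 7 and because $Q$ commutes with $W$. Hence multiplication by $g$ or $P$ on the left preserves localized families. By taking adjoints, so does multiplication on the right.

Next, $[P,g]$ is localized. This follows from Lemma 7, the identities
$$\begin{aligned}\chi[P,g]\chi_1&=\chi[Q,g\chi']\chi_1+\chi(P-Q)g\chi_1-\chi g(P-Q)\chi_1,\\ \chi[P,g]&=\chi[P,g]\chi'+\chi Pg(1-\chi')-\chi gP(1-\chi'),\end{aligned}$$
and their adjoints. Therefore $H_\pm=P^\perp\sigma^{\pm1}P=[\sigma^{\pm1},P]P$ are localized.

From $\Gamma\sigma P=P$ we get $\Gamma=P\sigma^{-1}P+\Gamma\sigma H_-$. Since $PL=P$,
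$$L-P=H_+\Gamma=H_+\sigma^{-1}P+H_+\Gamma\sigma H_-.$$
This is localized. Combine it with Lemma 7(2). ∎

Fix $\chi\in C_c^\infty(U)$ equal to $1$ on a neighbourhood of $J$, and put $R=\chi(L-Q)\chi$. Since $\|W^{-1}\|_2$ is bounded, Lemma 8 shows that $\|W^NRW^N\|_2$ is bounded for every $N$.

Suppose first that $v\in\mathcal V$ is a bounded function, and put $f=e^v-1$. We also write $f$ for $e^V-1$. We have $Pe^{\psi+v}P=(I+PfL)P\sigma P$. The operators $Pf$ and $1_JL$ are Hilbert–Schmidt, and $LP=L$. Hence
$$\frac{D_\alpha(e^{\psi+v})}{D_\alpha(e^\psi)}=\det(I+PfL)=\det(I+1_JLf)=\det\big(I+f(Q+R)\big).$$
Now $\det(I+fQ)=T_n(e^V)$. This is nonzero because
$$\operatorname{Re}e^V\ge(\sin\varepsilon)\,|e^V|.\tag{9}$$
Direct multiplication shows that
$$M:=(I+fQ)^{-1}f=f-fQ(Qe^VQ)^{-1}Qf.$$
With $\tilde M=W^{-N}MW^{-N}$ and $\tilde R=W^NRW^N$, we obtain
$$\Delta_\alpha(v):=\frac{D_\alpha(e^{\psi+v})}{D_\alpha(e^\psi)\,T_n(e^V)}=\det(I+\tilde M\tilde R).\tag{10}$$
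The operator $\tilde R$ does not depend on $v$, while $\tilde M=\tilde M_n(V)$ involves only Toeplitz data.

### 4.3 The Toeplitz side

Integrals in this subsection are with respect to $dt/2\pi$. For any $v\in\mathcal V$ and $l\in\mathbb Z$, (9) shows that there is a unique $p_l\in\mathcal P_n$ with
$$\int e^Vp_l\,\bar q=\int fe_l\,\bar q\qquad\text{for all }q\in\mathcal P_n.\tag{11}$$
Define
$$M_{jl}=f_{j-l}-\int fp_l\,\bar e_j .$$
For bounded $v$, these are the matrix entries of $M$.

**Lemma 9.** *Let $\mu=\frac12+\frac1{2\varepsilon}$ and $N>\mu+\frac12$.*

1. *We have $|M_{jl}|\le C(w_jw_l)^\mu$, uniformly in $n$ and $v\in\mathcal V$. In particular, $\|\tilde M\|_2$ is bounded.*
2. *If $n_i\to\infty$, and two real sequences $v^{(i)},v'^{(i)}$ converge in $\mathcal V$ to the same $v$, then*
$$\|\tilde M_{n_i}(V^{(i)})-\tilde M_{n_i}(V'^{(i)})\|_2\to0.$$

*Proof.* Let $\mathcal O$ be the outer function in the Hardy space $H^2$ with $|\mathcal O|^2=|e^V|$ on the circle and $\mathcal O(0)>0$. Jensen's inequality for the Poisson integral gives
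$$|\mathcal O(z)|^{-2\varepsilon}\le\frac2{1-|z|}\int e^{-\varepsilon\operatorname{Re}V}.$$
So a polynomial $q$ satisfies $|q(z)|\le C(1-|z|)^{-\mu}\|\mathcal Oq\|_{H^2}$. By Cauchy's estimate, its coefficients satisfy $|q_l|\le C(1+l)^\mu\|\mathcal Oq\|_{H^2}$.

For $q\in\mathcal P_n$, apply this also to $e_{n-1}\bar q$. We get $|q_l|\le Cw_l^\mu\|\mathcal Oq\|_{H^2}$ for all $l$. Since $f=e^V-1$,
$$\Big|\int fq\,\bar e_l\Big|+\Big|\int fe_l\,\bar q\Big|\le Cw_l^\mu\|\mathcal Oq\|_{H^2}.$$
Taking $q=p_l$ in (11) and using (9) gives $\|\mathcal Op_l\|_{H^2}\le Cw_l^\mu$. Statement 1 follows.

Now let $V$ be real, and write $j^*=n-1-j$. By (11),
$$M_{jl}=f_{j-l}-\int e^Vp_l\bar p_j,\qquad p_{j^*}=e_{n-1}\bar p_j.\tag{12}$$
Let $\Pi_+$ be the Riesz projection onto $H^2$, and put
$$\gamma_l=\Pi_+(\mathcal Oe_l)-\sum_{0\le m\le l}\overline{(1/\mathcal O)_{l-m}}\;e_m,$$
where $(1/\mathcal O)_j$ are Taylor coefficients. For polynomials $q$ we have $\int fe_l\bar q=\langle\gamma_l,\mathcal Oq\rangle$. So (11) says that $\mathcal Op_l$ is the orthogonal projection of $\gamma_l$ onto $\mathcal O\mathcal P_n$.

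Consider the sequence $V^{(i)}$. Convergence of $V^{(i)}$ in $L^1$ gives $(\mathcal O^{(i)})^{\pm1}\to\mathcal O^{\pm1}$ locally uniformly in the disc. Convergence of $e^{V^{(i)}}$ in $L^1$ gives convergence of the norms $\|\mathcal O^{(i)}\|_{H^2}$. Hence $\mathcal O^{(i)}\to\mathcal O$ and $\gamma_l^{(i)}\to\gamma_l$ in $H^2$.

Polynomial multiples of $\mathcal O$ are dense in $H^2$, by Beurling's theorem. So the projections onto $\mathcal O^{(i)}\mathcal P_{n_i}$ converge strongly to the identity of $H^2$. Thus, for fixed $l$,
$$\mathcal O^{(i)}p_l^{(i)}\to\gamma_l\quad\text{in }H^2.$$
For fixed $j,l$, (12) now gives
$$M_{jl}=\overline{M_{j^*l^*}}\to f_{j-l}-\langle\gamma_l,\gamma_j\rangle.$$
The mixed entries are
$$M_{j^*l}=\overline{M_{lj^*}}=f^{(i)}_{n_i-1-j-l}-\int e^{V^{(i)}}p_l^{(i)}p_j^{(i)}\,\bar e_{n_i-1}.$$
The function $e^{V^{(i)}}p_l^{(i)}p_j^{(i)}$ is the product of $\mathcal O^{(i)}p_l^{(i)}$, $\mathcal O^{(i)}p_j^{(i)}$ and the unimodular function $\overline{\mathcal O^{(i)}}/\mathcal O^{(i)}$, which converges in measure. It therefore converges in $L^1$, as does $f^{(i)}$. So the mixed entries tend to $0$ by the Riemann–Lebesgue lemma.

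We have shown that every entry whose indices lie at fixed offsets from $0$ or $n_i$ has a limit depending only on $V$. By statement 1, the entries with $\max(w_j,w_l)$ large contribute uniformly little to $\|\tilde M\|_2$. Statement 2 follows. ∎

Identity (10) now extends to all $v\in\mathcal V$. Fix $\alpha$, truncate $\operatorname{Re}v$, and pass to the limit using Lemma 9(1) and dominated convergence. In particular, $\Delta_\alpha$ is bounded on $\mathcal V$.

### 4.4 Identification of the limit

For $v\in C_c^\infty(U)$, integration by parts in (1) and the Fourier series of $\log|1-e^{it}|$ give
$$c_2(v)=\frac1{4\pi^2}\iint v'(x)v'(y)\log\left|\frac{\sqrt{|x|}+\sqrt{|y|}}{\sqrt{|x|}-\sqrt{|y|}}\right|dx\,dy,$$
$$c_{\mathbb T}(V)=-\frac1{4\pi^2}\iint v'(x)v'(y)\log|e^{it(x)}-e^{it(y)}|\,dx\,dy.$$
Subtract these, integrate by parts in both variables, and expand $c_2(\psi+v)$ using (1). The result is
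$$\mathcal E(\psi,v)=c_2(\psi+v)-c_{\mathbb T}(V)\qquad(v\in C_c^\infty(U)).\tag{13}$$
Note also that $c_1(v)\alpha^{3/2}=\nu V_0$. Put
$$\Delta^0_\alpha(v)=\exp\{(\nu-n)V_0+\mathcal E(\psi,v)-c_2(\psi)\}.$$
Its modulus is bounded above and away from zero on $\mathcal V$. By Theorem 1(a) for $e^\psi$, Theorem 2 and its uniformity follow once we show that
$$\Delta_{\alpha_i}(v^{(i)})-\Delta^0_{\alpha_i}(v^{(i)})\to0\quad\text{whenever }\alpha_i\to\infty\text{ and }v^{(i)}\to v\text{ in }\mathcal V.\tag{14}$$

*A fixed smooth function.* Here (14) follows from Theorem 1(a), (13), and the classical Szegő theorem $T_n(e^V)=\exp\{nV_0+c_{\mathbb T}(V)+o(1)\}$.

*Real sequences.* Enlarge $J$ slightly and increase $B$. By truncation and mollification, $v$ is then a limit in $\mathcal V$ of real smooth functions. Running through these sufficiently slowly, we obtain smooth $v'^{(i)}\to v$ for which (14) holds. Now apply Lemma 9(2), (10), and the inequality
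$$|\det(I+T)-\det(I+T')|\le\|T-T'\|_1e^{1+\|T\|_1+\|T'\|_1}.$$
They give $\Delta_{\alpha_i}(v^{(i)})-\Delta_{\alpha_i}(v'^{(i)})\to0$. The same holds for $\Delta^0$, by continuity in $L^1$. This proves (14).

*Complex sequences.* Replace $v^{(i)}$ by $\operatorname{Re}v^{(i)}+z\operatorname{Im}v^{(i)}$, where $|\operatorname{Im}z|<\pi/(\pi-2\varepsilon)$. For $z$ in a compact subset of this strip, these functions lie in one class $\mathcal V(J,\varepsilon',B')$. So the differences in (14) are analytic and locally uniformly bounded in $z$. They tend to $0$ for real $z$, by the previous case. By Vitali's theorem they tend to $0$ throughout the strip, and in particular at $z=\sqrt{-1}$. ∎

## 5. Proof of Theorem 3

For $c>0$, replace $(\varphi(x),\alpha)$ by $(\varphi(cx),c\alpha)$. This leaves $D_\alpha$ and $c_1\alpha^{3/2}$ unchanged. It multiplies $|x_j|\alpha^{3/2}$ by $\sqrt c$ and subtracts $\sum_j\omega_j\log\sqrt c$ from $c_2^*$. So the claimed formula is invariant, and we may assume that all $x_j$ lie in $(-1,0)$.

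Choose $\chi_j\in C_c^\infty(-1,0)$ with disjoint supports, $0\le\chi_j\le1$, and $\chi_j=1$ near $x_j$. Put
$$v=\sum_j\chi_j(x)\big(2a_j\log|x-x_j|+i\pi\beta_j\operatorname{sgn}(x-x_j)\big),\qquad\psi=\varphi-v.$$
Then $\psi$ is a smooth background, and $v\in\mathcal V$ for suitable parameters. So Theorem 2 applies.

**The Toeplitz factor.** Let $u_j=|x_j|^{1/2}$, $t_j=2\pi u_j^3$, $z_j=e^{it_j}$ and $\kappa_j=6\pi u_j^2$. Thus $\kappa_j$ is the derivative of $t=2\pi u^3$ at $u_j$. For $\delta\ge0$ put
$$V^\delta(t)=h(t)+\sum_j\Big\{(a_j+\beta_j)\log\big(1-e^{-\kappa_j\delta+i(t-t_j)}\big)+(a_j-\beta_j)\log\big(1-e^{-\kappa_j\delta-i(t-t_j)}\big)\Big\}.$$
The logarithms are principal, and $h\in C^\infty(\mathbb T)$ is determined by $V^0=V$.

Ehrhardt's theorem ([E]; see [DIK, Theorem 1.1]) applies when $h$ is smooth, $a_j>-\frac12$ and $|\operatorname{Re}\beta_j|<\frac12$. It states that
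$$T_n(e^V)=e^{nV_0+\gamma+o(1)}\prod_jn^{\omega_j}\frac{G(1+a_j+\beta_j)G(1+a_j-\beta_j)}{G(1+2a_j)},\tag{15}$$
where
$$\begin{aligned}\gamma=c_{\mathbb T}(h)&-\sum_j\sum_{l\ge1}\big((a_j-\beta_j)h_lz_j^l+(a_j+\beta_j)h_{-l}z_j^{-l}\big)\\&-\sum_{j\ne l}(a_j+\beta_j)(a_l-\beta_l)\log(1-z_l/z_j).\end{aligned}$$
Expanding the logarithms in $V^\delta$ in Fourier series gives the same constant:
$$c_{\mathbb T}(V^\delta)=\gamma-\sum_j\omega_j\log(2\kappa_j\delta)+o(1),\qquad\delta\downarrow0.\tag{16}$$

**Comparison of two regularizations.** Choose $\chi\in C_c^\infty(-1,0)$ equal to $1$ near $\operatorname{supp}v$, and put $v^\delta(x)=\chi(x)V^\delta(t(x))$. For $\delta>0$ these functions are smooth, and $v^\delta\to v$ in $L^1$. Let $b^\delta$ be the Poisson integral at height $\delta$ of $b(u)=\varphi(-u^2)$. We claim that
$$\big\|(\psi+v^\delta)(-u^2)-b^\delta(u)\big\|_{H^1(\mathbb R)}=O(\delta^{1/2}).\tag{17}$$

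Put
$$s_j^\delta(y)=(a_j+\beta_j)\log(\delta-iy)+(a_j-\beta_j)\log(\delta+iy).$$
The Poisson integral of $s_j^0-s_j^1$ is $s_j^\delta-s_j^{1+\delta}$. The function $b-\sum_{j,\pm}(s_j^0-s_j^1)(\pm u-u_j)$ and its first two derivatives are in $L^2(\mathbb R)$, so Poisson smoothing changes it by $O(\delta)$ in $H^1$.

It follows that, away from the points $\pm u_j$, both functions in (17) equal $b+O(\delta)$ in $H^1$. Both are even, so it remains to look near $u_j$. Write $y=u-u_j$ and $2\pi u^3-t_j=y\,g(y)$, so that $g(0)=\kappa_j$. Up to errors $O(\delta)$ in $H^1$ near $y=0$,
$$b^\delta-b=(s_j^\delta-s_j^0)(y),\qquad(v^\delta-v)(-u^2)=(s_j^{\kappa_j\delta}-s_j^0)(y\,g(y)).$$
The difference of the right sides is a linear combination of the two functions
$$\log\Big(1+\frac{\delta\,(\kappa_j/g(y)-1)}{\delta\mp iy}\Big).$$
Since $\kappa_j/g(y)-1=O(y)$, these functions are $O(\delta)$ and their derivatives are $O(\delta/(\delta+|y|))$. This proves (17).

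The same decomposition of $b$ gives $[b^\delta]^2=O(\log(1/\delta))$. So (1), (17) and Cauchy–Schwarz yield
$$c_2(\psi+v^\delta)=\frac12\int_0^\infty\xi\,\Phi(\xi)^2e^{-2\delta\xi}d\xi+o(1).$$
On the circle, $(1-\chi)V^\delta=O(\delta)$ in $C^1$, and $\sum_l|l||V_l^\delta|^2=O(\log(1/\delta))$. Hence $c_{\mathbb T}(\chi V^\delta)=c_{\mathbb T}(V^\delta)+o(1)$.

Apply (13) to $v^\delta$, use (16), and let $\delta\downarrow0$. Since $\mathcal E(\psi,\cdot)$ is continuous in $L^1$, the limit defining $c_2^*(\varphi)$ exists, and
$$\mathcal E(\psi,v)=c_2^*(\varphi)+\sum_j\omega_j\log\kappa_j-\gamma.$$
Insert this and (15) into Theorem 2. The constant $\gamma$ cancels, and $n\kappa_j\sim4|x_j|\alpha^{3/2}$. This is the stated formula. ∎
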